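\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Interaction and bending of heavy vortex lines in quantum fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of nearly parallel quantum vortex lines with a heavy dopant in their cores is derived from the three-dimensional coupled Gross-Pitaevskii equations. It is proved that, as the ratio of the atomic masses tends to infinity, the lines obey a system of nonlinear wave equations which combines inertia, the Magnus force, line tension and a pair force inversely proportional to the distance. The number of lines and their chiralities are arbitrary, and the doping may vary along each line. The dopant is shown to stay in the cores. Any filling is allowed in a miscible mixture, and fillings below a positive threshold are allowed otherwise. The limiting equations are applied to pairs. A rigidly moving pair is stable to bending exactly when the chiralities coincide and the rotation axis lies between the lines, so that some pairs which are stable in the planar theory are unstable in space. A mirror-symmetric bent pair of opposite chiralities, released from rest, collides no later than a straight one.
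\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices capture foreign matter. This property is used to visualize them in bulk helium \cite{bewley} and in nanodroplets \cite{gomez}, and vortices with filled cores are also produced in mixtures of Bose-Einstein condensates \cite{anderson}. If the captured atoms are heavy, they change the motion which they are supposed to reveal.

Pshenichnyuk \cite{source} simulated two straight doped vortices and found that equal chiralities repel while opposite ones attract. A force proportional to $1/d$, where $d$ is the separation, was estimated from the Bernoulli pressure of the unperturbed flow. The dopant was seen to leave the cores above a certain velocity.

Later work describes such motion by massive point vortices, obtained from a force balance or a variational ansatz \cite{richaud20,griffin,richaud21}. In this model the circular orbits of pairs \cite{bellettini,kanjo} and the collisions caused by inertia \cite{richaud23,kanjo} are understood in detail. The model is planar and takes the attachment of the dopant for granted. In three dimensions, Kelvin waves on a single loaded line \cite{giuriato} and instabilities of filled lines and rings \cite{ruban,rubanring} were studied with simulations and effective models.

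The published rigorous results for vortex lines concern the undoped fluid. Building on Ref.~\cite{contreras}, Jerrard and Smets \cite{jerrardsmets} derived the Klein-Majda-Damodaran equations \cite{kmd} for nearly parallel lines of equal chirality from the Gross-Pitaevskii equation. Curved undoped filaments are treated in Ref.~\cite{delpino}. Doped lines of both chiralities present additional difficulties. The dopant can leave a core or gather into beads along it, and antiparallel lines can release a diverging amount of energy by reconnecting.

In this paper the equation of motion of interacting heavy lines is derived from the field equations, with assumptions on the initial state only. The proof belongs to the family of energy comparison arguments introduced for planar undoped vortices in Refs.~\cite{colliander,linxin}, and it uses the product estimate of Sandier and Serfaty \cite{sandier}. The equation is then used to determine how bending changes the behavior of a heavy pair.

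\section{Description of the model}

The host field $\psi$ and the dopant field $\varphi$ are measured in the units of Ref.~\cite{source}: the bulk amplitude $\psi_\infty$, the healing length $\xi$ and the time $t_0=m_1\xi^2/\hbar$. They satisfy
\begin{equation}
2i\psi_t=-\Delta\psi+(|\psi|^2-1+\beta|\varphi|^2)\psi,\qquad
2i\varphi_t=-\mu^{-1}\Delta\varphi+(\beta|\psi|^2+\gamma|\varphi|^2)\varphi .
\end{equation}
The ratios $\beta=g_{12}/g_{11}>0$ and $\gamma=g_{22}/g_{11}>0$ are fixed, and the mass ratio $\mu=m_2/m_1$ tends to infinity. Put
\[
\eps=\mu^{-1/2},\qquad L=\ln(1/\eps).
\]
Inertia, interaction and tension are comparable when transverse distances are of order $\xi\sqrt\mu$, axial distances of order $\xi\sqrt{\mu L}$ and times of order $\mu t_0$. In these units the fields are called $u$ and $v$, and
\begin{equation}\label{gp}
\begin{aligned}
2iu_t&=-(\nabla^2+L^{-1}\partial_z^2)u+\eps^{-2}(|u|^2-1+\beta|v|^2)u,\\
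2iv_t&=-\eps^2(\nabla^2+L^{-1}\partial_z^2)v+\eps^{-2}(\beta|u|^2+\gamma|v|^2)v .
\end{aligned}
\end{equation}
Here $\nabla$ acts on the transverse variable $x$, which ranges over a rectangle $\omega$ with Neumann conditions. The axial variable $z\in\T$ has period $\ell$. Dots and primes denote $\partial_t$ and $\partial_z$, and $x^\perp=(-x_2,x_1)$. Integrals of fields are over $\omega\times\T$ unless stated otherwise. The conserved energy is
\begin{equation}
E=\int\Big[\frac{|\nabla u|^2+\eps^2|\nabla v|^2}{2}+\frac{|u'|^2+\eps^2|v'|^2}{2L}+\frac{P(|u|^2,|v|^2)}{\eps^2}\Big],\quad
P(s,n)=\frac{(1-s)^2}{4}+\frac{\beta sn}{2}+\frac{\gamma n^2}{4}.
\end{equation}

Even reflection turns the box into a flat torus. Initial states are taken smooth on this torus, and they then stay smooth for all time. Indeed, the Strichartz estimate of Ref.~\cite{bourgain} and Bernstein's inequality bound both free evolutions from $H^1$ to $L^{10/3}_tL^\infty_x$ on bounded time intervals. This gives local solvability in $H^1$ with persistence of regularity, and $E$ controls the $H^1$ norm.

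With $(f,g)=\mathrm{Re}(\bar fg)$, the currents, the dopant mass density and the Jacobian (half of the vorticity) are
\[
p=(iu,\nabla u),\qquad q=(iv,\nabla v),\qquad \rho=|v|^2/\eps^2,\qquad Ju=\tfrac12\curl p .
\]
The axial currents $p_z,q_z$ are defined in the same way. Equations (\ref{gp}) imply
\begin{equation}\label{cont}
\partial_t|u|^2+\dv p+L^{-1}p_z'=0,\qquad \partial_t\rho+\dv q+L^{-1}q_z'=0 .
\end{equation}
Let $X(x,z,t)$ be a transverse field with $\dv X=0$ which vanishes near $\partial\omega$. The nonlinear forces on the two components add up to a gradient, so that
\begin{equation}\label{mom}
\frac{d}{dt}\int X\cdot(p+q)=\int\Big[\dot X\cdot(p+q)+\nabla X:(S_u+\eps^2S_v)+L^{-1}X'\cdot\big((u',\nabla u)+\eps^2(v',\nabla v)\big)\Big],
\end{equation}
where $S_u$ is the $2\times2$ matrix $(\partial_ku,\partial_lu)$.

Consider $N$ vortices with chiralities $\kappa_j=\pm1$. For distinct points $b_j\in\omega$ put $J_b=\pi\sum_j\kappa_j\delta_{b_j}$. Their velocity field is $w_b=\nabla^\perp\Psi_b$, where $\nabla^2\Psi_b=2J_b$ and $\Psi_b=0$ on $\partial\omega$. Their interaction energy is \cite{bbh}
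\begin{equation}\label{W}
W(b)=\lim_{\sigma\to0}\Big[\frac12\int_{\omega\setminus\cup B_\sigma(b_j)}|w_b|^2-N\pi\ln\frac1\sigma\Big]
=-2\pi\sum_{j<k}\kappa_j\kappa_k\ln|b_j-b_k|+W_{\rm im}(b),
\end{equation}
where $B_\sigma$ is a disc of radius $\sigma$ and $W_{\rm im}$ is the smooth contribution of the images. Vorticities in a cross section are compared in the norm $\|J\|_*=\sup\int_\omega\phi J$, taken over $\phi$ with $|\nabla\phi|\le1$ and $\phi=0$ on $\partial\omega$.

A \emph{core} is a pair of smooth functions on the plane, $U$ complex and $f$ real, with $U=e^{i\theta}$ and $f=0$ outside some disc $B_R$. Its filling is $M=\int f^2$, the number of dopant atoms per unit length in units of $\psi_\infty^2\xi^2$. Its energy is
\[
\int_{B_R}\Big[\tfrac12|\nabla U|^2+P(|U|^2,f^2)\Big]-\pi\ln R .
\]
Let $e(M)$ be the convex envelope of the infimum of this energy at filling $M$. It is nondecreasing, because reducing $f$ reduces the energy. Let $\lambda(M)\ge0$ be twice its right derivative, and define
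\begin{equation}
\lambda_*=\min(\beta,\sqrt\gamma),\qquad M_*=\sup\{M>0:\lambda(M)<\lambda_*\},
\end{equation}
with $\sup\emptyset=0$. For $M<M_*$ the chemical potential of the dopant is lower in a core than in the bulk or in a separate dopant phase.

\section{Results and discussion}

The equation of motion of lines $x=a_j(z,t)$ with fillings $M_j(z)$ is
\begin{equation}\label{law}
M_j(z)\,\ddot a_j=2\pi\kappa_j\,\dot a_j^\perp+\pi a_j''-\nabla_{a_j}W(a).
\end{equation}
It is a semilinear wave system. A smooth solution exists as long as the lines stay away from each other and from the wall.

\begin{theorem}\label{main}
For all $\beta,\gamma>0$ one has $M_*>0$, and $M_*=\infty$ if $\beta^2<\gamma$. Let $M_j$ be smooth with $0<M_j(z)<M_*$. Let $a$ be a smooth solution of Eq.~(\ref{law}) on $\T\times[0,T]$ such that the $a_j(z,t)$ are always distinct points of $\omega$. Consider solutions of Eqs.~(\ref{gp}) which satisfy, at $t=0$ and as $\eps\to0$,
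\begin{gather}
\sup_z\|Ju-J_a\|_*\to0,\label{prep1}\\
\rho\wto\sum_jM_j\,\delta_{a_j}\,dz,\qquad q\wto\sum_jM_j\dot a_j\,\delta_{a_j}\,dz,\label{prep2}\\
E\le N\pi\ell L+\int_\T\Big[W(a)+\sum_j\Big(e(M_j)+\frac\pi2|a_j'|^2+\frac{M_j}2|\dot a_j|^2\Big)\Big]dz+o(1).\label{prep3}
\end{gather}
Such solutions exist. For all of them, $\int_\T\|Ju-J_a\|_*\,dz\to0$ and the limits (\ref{prep2}) hold uniformly for $t\in[0,T]$.
\end{theorem}

The arrow $\wto$ means convergence against continuous functions on the closed box. The consequences for pairs are discussed first, and the proof follows them.

When $\omega$ is dilated to the whole plane, the image forces vanish together with their derivatives. Solutions of Eq.~(\ref{law}) depend continuously on these forces. By a diagonal choice, solutions without images are therefore also limits of the field dynamics, in boxes which grow slowly with $\mu$. In physical units they obey
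\begin{equation}\label{phys}
\mathcal M_j\,\partial_t^2\mathbf R_j=\rho_0\kappa_0\kappa_j\,\mathbf e_z\times\partial_t\mathbf R_j+\frac{\rho_0\kappa_0^2}{4\pi}\ln\!\sqrt\mu\;\partial_z^2\mathbf R_j+\frac{\rho_0\kappa_0^2}{2\pi}\sum_{k\ne j}\kappa_j\kappa_k\frac{\mathbf R_j-\mathbf R_k}{|\mathbf R_j-\mathbf R_k|^2},
\end{equation}
where $\rho_0=m_1\psi_\infty^2$, $\kappa_0=2\pi\hbar/m_1$ and $\mathcal M_j=\mu M_j\rho_0\xi^2$.

The pair force per unit length is thus $2\pi\hbar^2\psi_\infty^2/(m_1d)$ for every filling, as the planar models assume. For comparison, the pressure integral of Ref.~\cite{source} over a cylinder of radius $R$ gives, at large $d$, the coefficient $\pi R^2/(R^2+\xi^2)$ in place of $2\pi$.

The decoupling velocities reported in Ref.~\cite{source}, $0.1$ for $\mu=40$ and $0.2$ for $\mu=10$, both equal $0.63\mu^{-1/2}$. In the same units the lines of Theorem \ref{main} move with velocity $|\dot a_j|\mu^{-1/2}$, and $|\dot a_j|$ is unrestricted. For the mixtures and fillings considered here, no decoupling threshold of order $\mu^{-1/2}$ survives in the heavy limit.

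\medskip\noindent\emph{Rigidly moving pairs.}
Take constant fillings, put $\tau_j=M_j/2\pi$ and regard $a_j$ as a complex number. Without images, a pair obeys
\begin{equation}\label{pair}
\tau_j\ddot a_j=i\kappa_j\dot a_j+\tfrac12a_j''+\frac{\kappa_1\kappa_2}{\bar a_j-\bar a_k},\qquad k\ne j .
\end{equation}
Let $g_j(\nu)=\kappa_j\nu-\tau_j\nu^2$. Straight lines $a_j=r_je^{i\Omega t}$ with $r_1-r_2=d>0$ solve Eq.~(\ref{pair}) when
\begin{equation}\label{rigid}
g_1(\Omega)r_1=-g_2(\Omega)r_2=\frac{\kappa_1\kappa_2}{d},\qquad\text{so that}\qquad \frac1{g_1(\Omega)}+\frac1{g_2(\Omega)}=\kappa_1\kappa_2d^2 .
\end{equation}
Opposite chiralities can also translate with speed $1/d$. In that case set $\Omega=0$.

\begin{theorem}\label{stab}
Let $\tau_1,\tau_2>0$ be arbitrary. Suppose that the chiralities coincide and the rotation axis lies between the lines. Then small $H^1\times L^2$ perturbations of $(a,\dot a)$ remain small for all time, up to a rotation, for every period $\ell$. Every other uniformly rotating or translating straight pair has exponentially growing linear modes for an open interval of axial wave numbers.
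\end{theorem}

\begin{proof}
By Eq.~(\ref{rigid}), the first case occurs exactly when $g_1(\Omega),g_2(\Omega)>0$. The variables $c_j=e^{-i\Omega t}a_j$ conserve
\[
\int_\T\Big[\sum_j\Big(\frac{\tau_j}{2}|\dot c_j|^2+\frac14|c_j'|^2+\frac{g_j(\Omega)}{2}|c_j|^2\Big)-\ln|c_1-c_2|\Big]dz .
\]
At a given $|c_1-c_2|=D$, the least value of the terms without derivatives is $D^2/(2d^2)-\ln D$. These terms tend to infinity at large $|c|$ and at collision, and they are minimal exactly at the rotations of $(r_1,r_2)$. If the integral is near its minimum, then $\dot c$ and $c'$ are small in $L^2$, and $c$ is near such a rotation at one value of $z$, hence at all $z$. This proves stability and global existence. An energy argument of this type is used for undoped filaments in Ref.~\cite{banica}.

In the other cases add the perturbation $\eta_je^{(i\Omega+s)t}\cos kz$ with real $s$. With $A_j=g_j(\Omega-is)+k^2/2$, the linearized equations are
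\[
A_1\eta_1=-A_2\eta_2=-\kappa_1\kappa_2d^{-2}(\bar\eta_1-\bar\eta_2).
\]
The determinant of this real linear system is
\begin{equation}\label{disp}
\Delta(s,k)=|A_1A_2|^2-d^{-4}|A_1+A_2|^2 .
\end{equation}
Now $g_j(\Omega)\le0$ for some $j$. Choose $k^2$ slightly above $-2g_j(\Omega)$. At $s=0$ the number $|1/A_1+1/A_2|$ is then arbitrarily large, so $\Delta(0,k)<0$. Since $\Delta\to+\infty$ as $s\to\infty$, there is a root $s>0$.
\end{proof}

For a translating pair this argument gives instability for all $0<k<2/d$. Thus no amount of inertia removes the Crow instability \cite{crow,kmd}. For $\kappa_1=\kappa_2=1$, a stable rotation exists exactly when
\[
d^2\ge\min_{0<\Omega<1/\max\tau_j}\big[1/g_1(\Omega)+1/g_2(\Omega)\big].
\]
For equal masses this is the planar existence condition $d^2\ge4M/\pi$ \cite{kanjo}.

Unequal masses produce an instability which the planar model misses. Let $\kappa_1=\kappa_2=1$, $\tau_1>\tau_2$ and $\Omega\uparrow1/\tau_2$. Then $d\to\infty$ and $g_1<0<g_2$, so the pair is unstable to bending. At $k=0$, however, Eq.~(\ref{disp}) written as a polynomial in $Y=-s^2$ is
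\[
(\Omega^2-Y)\Big\{(\Omega^2-Y)\prod_j\big[(1-\tau_j\Omega)^2-\tau_j^2Y\big]-d^{-4}\big[(2-(\tau_1+\tau_2)\Omega)^2-(\tau_1+\tau_2)^2Y\big]\Big\}.
\]
One root of the real cubic in braces is $Y=0$, by Eq.~(\ref{rigid}). The other two tend to the distinct positive numbers $\tau_2^{-2}$ and $(\tau_2^{-1}-\tau_1^{-1})^2$. For large $d$ no planar mode grows exponentially.

\medskip\noindent\emph{Collision of opposite chiralities.}
Straight heavy vortices of opposite chiralities collide if they start close enough \cite{richaud23,kanjo}. Symmetric bending cannot prevent this.

\begin{theorem}
Let $\kappa_1=-\kappa_2=1$ and $\tau_1=\tau_2=\tau$. Let the lines $a_1=-\bar a_2$, with $\mathrm{Re}\,a_1>0$, have any smooth shape and be released from rest at mean separation $d$. If
\begin{equation}\label{crit}
\frac{d^2}{4\tau}<\min_{0<s<1}\frac{\ln(1/s)}{(1-s)^2}\approx2.455,
\end{equation}
then the solution of Eq.~(\ref{pair}) ends in a collision, no later than that of the straight pair with separation $d$.
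\end{theorem}

\begin{proof}
The symmetry is preserved. Write $a_1=x_1+ix_2$, denote averages over $z$ by brackets and put $D=2\langle x_1\rangle$. The imaginary part of Eq.~(\ref{pair}) gives $2\tau\langle\dot x_2\rangle=D-d$. The real part and Jensen's inequality give
\[
\tau\ddot D=\frac{d-D}{\tau}-\Big\langle\frac1{x_1}\Big\rangle\le-\frac{d\mathcal U}{dD},\qquad \mathcal U(D)=\frac{(d-D)^2}{2\tau}+2\ln\frac Dd .
\]
Condition (\ref{crit}) says that $\mathcal U<0$ on $(0,d)$. Initially $\ddot D<0$. While $\dot D<0$, the quantity $\tau\dot D^2/2+\mathcal U$ does not decrease from its initial value zero. Hence $\dot D\le-\sqrt{-2\mathcal U/\tau}$ throughout, with equality for straight lines. The lifetime is at most $\int_0^d\sqrt{\tau/(-2\mathcal U)}\,dD<\infty$, and a solution can end only if its least separation approaches zero.
\end{proof}

In physical units condition (\ref{crit}) is approximately $\mathcal M>0.64\rho_0d^2$.

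\medskip
The rest of this section proves Theorem \ref{main}. For a constant $c>0$ and a planar disc or rectangle $O$, write
\[
K(u;O)=\int_O\big[\tfrac12|\nabla u|^2+c\,\eps^{-2}(1-|u|^2)^2\big].
\]
The following published facts about a single field are used.

(A) If $K(u;O)=O(L)$, a subsequence of $Ju$ converges in $\|\cdot\|_*$ to a finite sum $\pi\sum k_i\delta_{x_i}$, with integers $k_i$ and $\pi\sum|k_i|\le\liminf K/L$ \cite{jerrardsoner,alicandro}.

(B) If $Ju\to\pm\pi\delta_b$ in $B_\sigma(b)$, then $\liminf[K(u;B_\sigma(b))-\pi\ln(\sigma/\eps)]\ge-C$, where $C$ depends only on $c$ \cite{colliander,alicandro}.

(C) Suppose that the three-dimensional analogue of $K$ is $O(L)$ in a bounded domain. Along a subsequence, the two-form $J(Y,Z)=(i\partial_Yu,\partial_Zu)$ converges in distributions to a measure $\bar J$. For continuous compactly supported vector fields $Y,Z$ one has \cite{sandier}
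\[
\Big|\int\bar J(Y,Z)\Big|\le\liminf L^{-1}\|\partial_Yu\|_{L^2}\|\partial_Zu\|_{L^2}.
\]

(D) If $\dv X=0$, and $X$ has compact support in $\omega$ and is constant near each $b_j$, then $\int_\omega\nabla X:w_b\otimes w_b=-\sum_jX(b_j)\cdot\nabla_{b_j}W(b)$ \cite{bbh,colliander}.

\medskip\noindent\emph{Step 1. Energy of a filled core.}
For $0\le\lambda<\lambda_*$,
\[
V_\lambda(s):=\min_{n\ge0}\Big[P(s,n)-\frac{\lambda n}2\Big]=\frac{(1-s)^2}4-\frac{(\lambda-\beta s)_+^2}{4\gamma}\ge\Big(1-\frac{\lambda^2}{\gamma}\Big)\frac{(1-s)^2}{4},
\]
and the minimum is attained at $n=(\lambda-\beta s)_+/\gamma$. Let $\bar\lambda=\lambda(\max_{j,z}M_j)<\lambda_*$. The bound for a value between $\bar\lambda$ and $\lambda_*$ gives $c>0$ such that
\begin{equation}\label{coerc}
P(s,n)-\lambda n/2\ge c\,[(1-s)^2+n],\qquad 0\le\lambda\le\bar\lambda .
\end{equation}
This $c$ is used in $K$. Define
\begin{equation}\label{Gamma}
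\Gamma(\lambda)=\inf_M\Big[e(M)-\frac{\lambda M}2\Big]=\inf_{R}\ \min_{U=e^{i\theta}\text{ on }\partial B_R}\Big\{\int_{B_R}\big[\tfrac12|\nabla U|^2+V_\lambda(|U|^2)\big]-\pi\ln R\Big\}.
\end{equation}
The minimum is nonincreasing in $R$ and bounded below \cite{bbh}. The function $\Gamma$ is concave and continuous on $[0,\lambda_*)$, and convexity of $e$ gives
\begin{equation}\label{dual}
e(M)=\Gamma(\lambda(M))+\lambda(M)M/2 .
\end{equation}

Fact (B) has the following sharp form. If $Ju\to\pm\pi\delta_0$ in $B_\sigma$ and $\lambda\le\bar\lambda$, then
\begin{equation}\label{sharp}
\liminf\Big\{\int_{B_\sigma}\big[\tfrac12|\nabla u|^2+\eps^{-2}V_\lambda(|u|^2)\big]-\pi\ln\frac\sigma\eps\Big\}\ge\Gamma(\lambda).
\end{equation}
To prove it, take the plus sign and a subsequence realizing a lower limit less than $+\infty$. By (B), the energy in $B_\sigma\setminus B_s$ is at most $\pi\ln(\sigma/s)+C+o(1)$. Hence $u$ converges away from the origin, weakly in $H^1$ and in $L^2$ on almost every circle, to a map of modulus one and degree one. Let $k(s)$ be the lower limit of $s$ times the energy on $\partial B_s$. Then $k\ge\pi$ almost everywhere, and Fatou's lemma gives $\int_0^\sigma(k-\pi)\,ds/s<\infty$.

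Given $\eta>0$, choose one of these circles with $k(s)<\pi+\eta$. Along a subsequence, $|u|\to1$ uniformly on it, and the phase is $\theta+\mathrm{const}+\vartheta$, where $\vartheta$ has mean zero and $\int(\partial_\theta\vartheta)^2d\theta\le3\eta$. Outside the circle, interpolate the modulus linearly to one over a distance $\eps$, and then interpolate $\vartheta$ to zero at radius $2s$. This costs at most $\pi\ln2+C\eta+o(1)$. By Eq.~(\ref{Gamma}), the energy in $B_s$ is at least $\pi\ln(s/\eps)+\Gamma(\lambda)-C\eta-o(1)$. The original annulus contributes at least $\pi\ln(\sigma/s)-o(1)$, and Eq.~(\ref{sharp}) follows.

\medskip\noindent\emph{Step 2. Range of fillings and initial states.}
Suppose $M_*<\infty$ and $0<\lambda<\tilde\lambda<\lambda_*$. Since $e(M)-\tilde\lambda M/2$ increases for $M>M_*$, one has $\Gamma(\tilde\lambda)\ge\Gamma(\lambda)-(\tilde\lambda-\lambda)M_*/2$. Let $U_{\lambda,R}$ be a minimizer in Eq.~(\ref{Gamma}), extended by $e^{i\theta}$. Using it with its optimal dopant density as a trial state for $\Gamma(\tilde\lambda)$ gives
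\begin{equation}\label{fill}
\limsup_{R\to\infty}\ \gamma^{-1}\int_{\mathbb R^2}(\lambda-\beta|U_{\lambda,R}|^2)_+\le M_* .
\end{equation}
Truncation shows $|U_{\lambda,R}|\le1$, and elliptic estimates bound its gradient uniformly. It has a zero because its degree is one. The left side of Eq.~(\ref{fill}) is therefore positive, and $M_*>0$.

If $\beta^2<\gamma$, let $\lambda\uparrow\beta$, let $R\to\infty$ sufficiently fast, and move a zero to the origin. Compactly supported variations lower the energy by at most $o(1)$. A locally uniform limit $U$ thus solves $-\nabla^2U=(1-\beta^2/\gamma)(1-|U|^2)U$ in the plane. By Eq.~(\ref{fill}), $1-|U|^2$ is integrable. Testing the equation with $U$ times a squared cutoff gives $\nabla U\in L^2$. The Pohozaev identity then gives $\int(1-|U|^2)^2=0$, which contradicts $U(0)=0$. Hence $M_*=\infty$.

To construct initial states, divide $\T$ into short intervals. On each of them use two cores, in proportions which nearly realize the convex envelope $e(M_j)$. Join consecutive cores by smooth convex interpolation over intervals of negligible total length. This gives smooth families $(U_j,f_j)(\cdot\,;z)$ with a common radius $R$. Their fillings approximate $M_j$ weakly, and their integrated energies approximate $\int_\T e(M_j)$.

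Let $u_*$ be a field of modulus one with current $w_{a(z,0)}$, smooth off the lines and periodic in $z$. With $\theta_j=\arg(x-a_j)$, set at $t=0$
\[
u=u_*\prod_j\Big[U_j\Big(\frac{x-a_j}{\eps};z\Big)e^{-i\theta_j}\Big],\qquad
v=\sum_jf_j\Big(\frac{x-a_j}{\eps};z\Big)e^{i\dot a_j\cdot(x-a_j)/\eps^2},
\]
where the bracket is conjugated if $\kappa_j=-1$. By Eq.~(\ref{W}), the terms of $E$ containing $\nabla u$ and $P$ give, per unit length, $N\pi L+W(a)$ plus the core energies plus $o(1)$. Outside the cores $|u'|=|\sum_j\kappa_ja_j'\cdot\nabla\theta_j|+O(1)$, and inside them $|u'|=O(1/\eps)$. The term with $u'$ therefore tends to $\frac\pi2\sum|a_j'|^2$. The term with $\nabla v$ tends to $\frac12\sum|\dot a_j|^2\int f_j^2$, and the term with $v'$ is $O(1/L)$. The Jacobian is bounded in $L^1(\omega)$ and supported in the discs $B_{\eps R}(a_j)$, with integrals $\pi\kappa_j$. A diagonal choice of the families gives Eqs.~(\ref{prep1})--(\ref{prep3}).

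\medskip\noindent\emph{Step 3. Admissible times.}
Now take any solutions satisfying Eqs.~(\ref{prep1})--(\ref{prep3}). Choose $r>0$ so that the discs $B_{5r}(a_j)$ are always disjoint and contained in $\omega$. Choose $A>0$ so that
\begin{equation}\label{A}
W(a+y)-W(a)-\nabla W(a)\cdot y+A\sum_jM_j|y_j|^2\ge|y|^2\qquad\text{if all }|y_j|\le r .
\end{equation}
Let $\chi_j=\chi(x-a_j)$, where the cutoff $0\le\chi\le1$ equals one on $B_{3r}$ and vanishes outside $B_{4r}$. Define
\[
\phi=-\sum_j\chi_j\,\dot a_j^\perp\cdot(x-a_j),\qquad X=\nabla^\perp\phi,\qquad H=\sum_j\chi_j\big[\ddot a_j\cdot(x-a_j)+A|x-a_j|^2\big].
\]
Then $X=\dot a_j$ in $B_{3r}(a_j)$. Keeping $A$ fixed, decrease $r$ until $|H|\le c/8$.

Given $\eta>0$, Eq.~(\ref{dual}) and approximation in $L^1$ provide smooth $\lambda_j:\T\to[0,\bar\lambda]$ with
\begin{equation}\label{eta}
\sum_j\int_\T\big[e(M_j)-\Gamma(\lambda_j)-\lambda_jM_j/2\big]dz\le\eta .
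\end{equation}
Constants $C$ below are independent of $\eps$ and $\eta$, while terms $o(1)$ may depend on $\eta$. Put $\Lambda=\sum\lambda_j\chi_j$, $K(z)=K(u(\cdot,z);\omega)$ and
\begin{equation}\label{F}
F(z)=\int_\omega\Big[\frac{|\nabla u|^2}2+\frac{P}{\eps^2}-\frac{\Lambda\rho}2\Big]-N\pi L\ \ge\ K(z)-N\pi L+c\int_\omega\rho .
\end{equation}

Reconnection is excluded by a continuity argument. The function
\[
\Phi(t)=\max_z\min\big\{\|Ju-J_a\|_*-r,\ (N+1)\pi L-K(z)\big\}
\]
is continuous, and $\Phi(0)<0$ for small $\eps$. Let $T_\eps$ be its first zero, or $T$ if it has none. For $t\le T_\eps$, each cross section satisfies $\|Ju-J_a\|_*\le r$ or $K\ge(N+1)\pi L$.

In the first alternative,
\begin{equation}\label{ball}
K(u;B_r(a_j))\ge\pi L-C\qquad\text{for every }j .
\end{equation}
Otherwise take a sequence with $K(u;B_r(a_j))-\pi L\to-\infty$. By (A), its limit has at most one vortex, of unit degree. The test function $\kappa_j(r-|x-a_j|)_+$ shows that this vortex is present, which contradicts (B).

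Thus $K\ge N\pi L-C$ and $F\ge-C$ in both alternatives. Since $E$ and $\int\rho$ are conserved, Eq.~(\ref{prep3}) gives for $t\le T_\eps$
\begin{equation}\label{apriori}
\int_\T|F|\,dz+L^{-1}\int|u'|^2+\eps^2\int\big(|\nabla v|^2+L^{-1}|v'|^2\big)\le C .
\end{equation}
In particular (C) applies to $u$, and $|u|^2\to1$ in $L^2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{axial}
L^{-1}\int\big(|p_z|+|q_z|+\eps^2|v'||\nabla v|\big)\le CL^{-1/2}.
\end{equation}

In Steps 4--8 an arbitrary sequence of times $t_\eps\le T_\eps$ with $t_\eps\to t$ is fixed, and subsequences are taken freely. The fields are evaluated at $t_\eps$. In limiting expressions $a$ means $a(\cdot,t)$.

\medskip\noindent\emph{Step 4. The limiting lines.}
Let $z^1_\eps\le z^2_\eps$ be cross sections with $K=O(L)$. Suppose that they tend to $z^1,z^2$ and that their Jacobians tend to $J^1,J^2$. Then
\begin{equation}\label{holder}
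\|J^2-J^1\|_*\le C|z^2-z^1|^{1/2}.
\end{equation}
To see this, continue $u$ independently of $z$ on each side of $[z^1_\eps,z^2_\eps]$. The resulting field $\tilde u$ has energy $O(L)$ on bounded intervals. Its Jacobian form $\tilde J$ is closed, so for $\phi_0\in C_c^\infty(\omega)$
\[
\int_\omega\phi_0\,[Ju(z^2_\eps)-Ju(z^1_\eps)]=\int\tilde J(\nabla^\perp\phi_0,\mathbf e_z).
\]
Apply (C) with both vector fields cut off in a $\sigma$-neighborhood of $[z^1,z^2]$. In this neighborhood $L^{-1}\int|\tilde u'|^2\le C$ and $L^{-1}\int|\nabla\tilde u|^2\le2N\pi|z^2-z^1|+O(\sigma)+o(1)$, by Eqs.~(\ref{F}) and (\ref{apriori}). Letting $\sigma\to0$ gives Eq.~(\ref{holder}).

Call a section good if $F\le L$. The other sections have measure at most $C/L$. A good section has $K\le(N\pi+1)L$, and hence $\|Ju-J_a\|_*\le r$. By (A) and the test functions used for Eq.~(\ref{ball}), any limit of Jacobians of good sections is $J_b$ with $\pi|b_j-a_j|\le r$.

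Approach each point of a countable dense subset of $\T$ by good sections and take a diagonal subsequence. By Eq.~(\ref{holder}), the limits extend to continuous curves $b_j(z)$, and
\begin{equation}\label{slices}
z_\eps\to z,\quad K(z_\eps)=O(L)\quad\Longrightarrow\quad\|Ju(z_\eps)-J_{b(z)}\|_*\to0 .
\end{equation}
The convergence is thus uniform on good sections. On the remaining ones $\int K\,dz\le C$, and $\|Ju\|_*\le\frac12\int_\omega|u||\nabla u|\le C(K^{1/2}+\eps K)$. Their contribution is $O(L^{-1/2})$, so
\begin{equation}\label{L1}
\int_\T\|Ju-J_b\|_*\,dz\to0 .
\end{equation}

\medskip\noindent\emph{Step 5. Line tension.}
It is shown next that $b\in H^1(\T)$ and
\begin{equation}\label{tension}
L^{-1}(u',\nabla u)\wto-\pi\sum_jb_j'\,\delta_{b_j}dz,\qquad \liminf L^{-1}\int|u'|^2\ge\pi\int_\T|b'|^2dz .
\end{equation}
Let $\zeta(z)$ be smooth and supported in a short interval, and put $Z=\int_\T\zeta^2$. Let $\mathbf n$ be a transverse unit vector. Let $\hat\chi_j$ be cutoffs with disjoint supports, equal to one near the curves $b_j$. By (C) and Eq.~(\ref{L1}), the limits of
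\[
L^{-1}\int\zeta^2\hat\chi_j^2|\partial_{\mathbf n}u|^2\quad\text{and}\quad L^{-1}\int\zeta^2\hat\chi_j^2|\partial_{\mathbf n^\perp}u|^2
\]
have product at least $(\pi Z)^2$. On the other hand $\limsup L^{-1}\int\zeta^2|\nabla u|^2\le2N\pi Z$. All these $2N$ limits therefore equal $\pi Z$, and no energy of order $L$ lies elsewhere. The cutoffs may be arbitrarily narrow, so $L^{-1}S_u\wto\pi\,\mathrm{Id}\sum_j\delta_{b_j}dz$.

The limit of the corresponding $3\times3$ matrix is positive semidefinite. Hence $L^{-1}(u',\nabla u)\wto\sum_j\mathbf g_j\delta_{b_j}dz$ for some $\mathbf g_j\in L^2(\T)$, and $\liminf L^{-1}\int|u'|^2\ge\pi^{-1}\sum_j\int_\T|\mathbf g_j|^2$. By (C), $\bar J$ is supported on the curves.

Apply (C) to the fields $\zeta\hat\chi_j\mathbf n$ and $\zeta\hat\chi_j(\mathbf n^\perp+s\mathbf e_z)$. With $Q=\int\zeta^2\hat\chi_j^2\bar J(\mathbf n,\mathbf e_z)$, it gives
\[
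(\pi\kappa_jZ+sQ)^2\le\pi Z\Big(\pi Z+2s\int_\T\zeta^2\,\mathbf g_j\cdot\mathbf n^\perp+O(s^2)\Big)
\]
for both signs of $s$. Therefore $\kappa_jQ=\int_\T\zeta^2\mathbf g_j\cdot\mathbf n^\perp$. Closedness of $\bar J$ means that $\int[\phi_0'\bar J_{12}+\bar J(\nabla^\perp\phi_0,\mathbf e_z)]=0$ for test functions $\phi_0(x,z)$. The choice $\phi_0=-\zeta^2\hat\chi_j\,\mathbf n^\perp\cdot x$ gives $\kappa_jQ=\pi\int_\T(\zeta^2)'\,b_j\cdot\mathbf n^\perp$. Thus $\mathbf g_j=-\pi b_j'$, which proves Eq.~(\ref{tension}).

\medskip\noindent\emph{Step 6. Confinement of the dopant.}
Put $h=\nabla u-iuw_b$, and let $S_h$ be the matrix $(h_k,h_l)$. Expansion gives
\begin{equation}\label{expand}
S_u=w_b\otimes w_b+w_b\otimes(p-w_b)+(p-w_b)\otimes w_b+S_h+(1-|u|^2)\,w_b\otimes w_b .
\end{equation}
Fix $z$ and a subsequence on which $F(z)$ is bounded, so that $Ju\to J_b$ by Eq.~(\ref{slices}). For small $\sigma$, let $O_j$ be the smallest region bounded by a level line of $\Psi_b$ which contains $B_\sigma(b_j)$. It is contained in $B_{\sigma+C\sigma^2}(b_j)$. Let $\Psi^\sigma$ be the continuous function equal to $\Psi_b$ outside the $O_j$ and constant in each of them. Then
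\[
\int_{\omega\setminus\cup O_j}w_b\cdot(p-w_b)=-2\int_\omega\Psi^\sigma(Ju-J_b)\to0 .
\]
Use the trace of Eq.~(\ref{expand}) and Eq.~(\ref{coerc}) outside the $O_j$, and Eq.~(\ref{sharp}) inside. Letting $\sigma\to0$ gives, for every $s>0$,
\begin{equation}\label{slice}
\liminf\Big[F-\int_{\omega\setminus\cup B_s(b_j)}\big(\tfrac12|h|^2+c\rho\big)\Big]\ge W(b)+\sum_j\Gamma(\lambda_j).
\end{equation}

To integrate this in $z$, let ``out'' denote the complement of the discs $B_{3r}(a_j)$. By Eq.~(\ref{ball}), or directly if $K\ge(N+1)\pi L$, the integral of $|h|^2$ over the outer part of a section is at most $C(F+C)$. Together with Eq.~(\ref{F}) this shows that, for a small $c_1>0$, both
\[
F-c_1\int_{\rm out}|h|^2dx\qquad\text{and}\qquad F-\frac c2\int_{\omega\setminus\cup B_s(b_j)}\rho\,dx
\]
are at least $F/2-C$. Their lower limits thus obey the bound (\ref{slice}) whether or not $F(z)$ is bounded, and Fatou's lemma applies. Let $\bar\rho$ be the weak limit of $\rho$, and let $\bar\rho_0$ be its total mass off the curves $b_j$. The result is
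\begin{equation}\label{defect}
\mathcal D:=\lim\int_\T\Big[F-W(b)-\sum_j\Gamma(\lambda_j)\Big]dz\ge0,\qquad \limsup\int_{\rm out}|h|^2\le C\mathcal D,\qquad \bar\rho_0\le\frac{2\mathcal D}{c}.
\end{equation}

It remains to locate the dopant along the curves. Define
\[
\mathcal N_\eps=\int_{\rm out}\big(\rho+\eps^2|\nabla v|^2\big),\qquad I_\eps(t)=\int_0^t\mathcal N_\eps,\qquad I=\lim I_\eps(t_\eps).
\]
For smooth $\zeta(z)$, Eqs.~(\ref{cont}) and (\ref{axial}) give, uniformly up to $T_\eps$,
\[
\Big|\frac d{dt}\int\zeta\chi_j\rho\Big|\le\Big|\int\zeta\,\nabla\chi_j\cdot(q-\rho\dot a_j)\Big|+o(1)\le C\|\zeta\|_\infty\mathcal N_\eps+o(1).
\]
The projection of $\chi_j\bar\rho$ on $\T$ thus differs from $M_jdz$ by at most $CI$ in total variation. Hence
\begin{equation}\label{TV}
\Big\|\bar\rho-\sum_jM_j\delta_{b_j}dz\Big\|_{TV}\le2\bar\rho_0+CI\le\frac{4\mathcal D}{c}+CI .
\end{equation}

\medskip\noindent\emph{Step 7. The relative energy.}
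Put $\Theta=\frac12|X|^2-\frac12\Lambda+H$ and
\begin{equation}\label{R}
\mathcal R_\eps=E-N\pi\ell L-\int X\cdot(p+q)+\int\Theta\rho-\int_\T\Big[W(a)+\frac\pi2|a'|^2+\sum_j\Gamma(\lambda_j)\Big]dz .
\end{equation}
Note that $\int X\cdot p=-2\int\phi Ju$. Equations (\ref{prep1})--(\ref{prep3}) and (\ref{eta}) give $\mathcal R_\eps(0)\le\eta+o(1)$. The kinetic energy of the dopant relative to $X$ is
\[
\mathcal T_\eps=\frac{\eps^2}2\int|\nabla v-i\eps^{-2}Xv|^2=\int\Big[\frac{\eps^2}2|\nabla v|^2-X\cdot q+\frac{|X|^2}2\rho\Big]\ \ge\ \int\frac{|q-\rho X|^2}{2\rho}.
\]
Let $\mathcal T$ be its limit and let $y=b-a$. Equations (\ref{L1}), (\ref{tension}) and (\ref{defect}) give
\[
\lim\mathcal R_\eps\ge\mathcal D+\mathcal T+\int H\,d\bar\rho+\int_\T\Big[W(b)-W(a)+\frac\pi2|y'|^2-\pi a''\cdot y-2\pi\sum_j\kappa_j\dot a_j^\perp\cdot y_j\Big]dz .
\]
By Eq.~(\ref{TV}) and $|H|\le c/8$,
\[
\int H\,d\bar\rho\ge\sum_j\int_\T M_j\big(\ddot a_j\cdot y_j+A|y_j|^2\big)dz-\frac{\mathcal D}2-CI .
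\]
The terms linear in $y$ cancel by Eq.~(\ref{law}), and Eq.~(\ref{A}) controls the rest. Thus, for a large constant $C_1$, the function $G_\eps=\mathcal R_\eps+C_1I_\eps$ satisfies
\begin{equation}\label{lower}
\mathcal S:=\mathcal D+\mathcal T+I+\|y\|_{H^1}^2\le C\lim G_\eps(t_\eps).
\end{equation}
Moreover $\mathcal N_\eps\le C\int_{\rm out}\rho+4\mathcal T_\eps$, so $\limsup\mathcal N_\eps\le C\mathcal S$.

\medskip\noindent\emph{Step 8. Growth of the relative energy.}
Equations (\ref{cont}), (\ref{mom}) and (\ref{axial}) give
\begin{equation}\label{dR}
\begin{aligned}
\dot{\mathcal R}_\eps={}&-\int\dot X\cdot p-\int\nabla X:S_u-L^{-1}\int X'\cdot(u',\nabla u)-\int_\T\big[\nabla W(a)\cdot\dot a+\pi a'\cdot\dot a'\big]dz\\
&+\int\big[\dot\Theta\rho+(\nabla\Theta-\dot X)\cdot q-\eps^2\nabla X:S_v\big]+o(1).
\end{aligned}
\end{equation}
The first term equals $2\int\dot\phi Ju$ and tends to $-2\pi\sum\kappa_j\int_\T\ddot a_j^\perp\cdot y_j$. The third tends to $\pi\int_\T\dot a'\cdot b'$, by Eq.~(\ref{tension}).

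The second term involves only the outer region. Insert Eq.~(\ref{expand}). The part $w_b\otimes w_b$ contributes $\int_\T\dot a\cdot\nabla W(b)$ by (D). The part $S_h$ contributes $O(\mathcal D)$, and the last part tends to zero. In the two mixed parts $p-w_b=(iu,h)+(|u|^2-1)w_b$. Replacing their other factor $w_b$ by $w_a$ therefore costs at most $C\|y\|_\infty\mathcal D^{1/2}+o(1)\le C\mathcal S+o(1)$. What remains is
\[
-\int\Xi\cdot(p-w_b),\qquad \Xi=(\nabla X+\nabla X^{\mathsf T})\,w_a .
\]
The field $\Xi$ is smooth, compactly supported in $\omega$ and determined by $a$. Write $\Xi=\nabla f_1+\nabla^\perp f_2$ with a Neumann function $f_1$ of mean zero and a Dirichlet function $f_2$. Both are smooth, by reflection. The part with $f_2$ tends to zero by Eq.~(\ref{L1}), and $\int\nabla f_1\cdot w_b=0$. This leaves $-\mathcal A_\eps$, where $\mathcal A_\eps=\int\nabla f_1\cdot p$ represents sound. It is small after integration in time: Eqs.~(\ref{cont}) and (\ref{axial}) give, uniformly for $t\le T_\eps$,
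\begin{equation}\label{sound}
\int_0^t\mathcal A_\eps=\Big[\int f_1(|u|^2-1)\Big]_0^t-\int_0^t\!\!\int\big[\dot f_1(|u|^2-1)+L^{-1}f_1'p_z\big]\to0 .
\end{equation}

Up to $-\mathcal A_\eps+O(\mathcal S)+o(1)$, the first line of Eq.~(\ref{dR}) is therefore
\begin{equation}\label{host}
\int_\T\Big[\big(\nabla^2W(a)\dot a-\pi\dot a''\big)\cdot y-2\pi\sum_j\kappa_j\ddot a_j^\perp\cdot y_j\Big]dz=-\sum_j\int_\T M_j\,\partial_t^3a_j\cdot y_j\,dz .
\end{equation}
Here $\nabla^2W$ is the Hessian, and the equality is the time derivative of Eq.~(\ref{law}).

In the second line of Eq.~(\ref{dR}), the outer region contributes at most $C\mathcal N_\eps$. In $B_{3r}(a_j)$ the integrand is exactly
\[
\partial_t^3a_j\cdot(x-a_j)\,\rho+2A\,(x-a_j)\cdot(q-\rho X).
\]
By Eq.~(\ref{TV}), the integral of the first summand cancels (\ref{host}) up to $O(\mathcal S)+o(1)$. That of the second is at most $C(\mathcal T_\eps+\sum_j\int\chi_j|x-a_j|^2\rho)\le C\mathcal S+o(1)$. Together with Eq.~(\ref{lower}) this gives
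\begin{equation}\label{gron}
\dot G_\eps\le CG_\eps-\mathcal A_\eps+o(1).
\end{equation}
The sequence $t_\eps$ was arbitrary and $C$ does not depend on it. Hence Eq.~(\ref{gron}) holds uniformly on $[0,T_\eps]$.

\medskip\noindent\emph{Step 9. End of the proof.}
Equations (\ref{sound}) and (\ref{gron}) and Gronwall's inequality give $G_\eps\le e^{CT}\eta+o(1)$ on $[0,T_\eps]$. Thus $\mathcal S\le C\eta$ for every sequence $t_\eps\le T_\eps$. The objects $T_\eps$, $b$, $\bar\rho$ and $\mathcal T$ do not depend on $\eta$. Letting $\eta\to0$ and using Eq.~(\ref{TV}) yields
\[
b=a,\qquad \bar\rho=\sum_jM_j\delta_{a_j}dz,\qquad \mathcal T=0 .
\]
The last equality implies $q-\rho X\to0$ in $L^1$.

Suppose that $\Phi(T_\eps)=0$ along a sequence. At these times there are sections $z_\eps$ with $K\le(N+1)\pi L$ and $\|Ju-J_a\|_*\ge r$. This contradicts Eq.~(\ref{slices}) with $b=a$. Hence $T_\eps=T$ for small $\eps$. The asserted limits hold along a subsequence of every sequence of times in $[0,T]$, and so they hold uniformly. Theorem \ref{main} is proved. \qed

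\section{Conclusion}

The motion of nearly parallel heavy vortex lines is derived from the three-dimensional equations of a binary quantum fluid in the limit of a large mass ratio. The repulsion and attraction found in Ref.~\cite{source} appear as one term of the wave system (\ref{phys}), which reduces to the massive point vortex model for straight, uniformly doped lines. The confinement of the dopant, the preservation of its axial profile and the absence of reconnection all follow from the field equations. In the limiting system, the only rigidly moving straight pairs which are stable at all wavelengths have equal chiralities and rotate about an axis between the lines. Mirror-symmetric bending does not delay the collision of opposite chiralities released from rest.

The result is asymptotic, with no rate of convergence, and it stops before the lines touch. It does not cover large fillings of immiscible mixtures, where the filled core can itself be unstable \cite{ruban}. The choice $\gamma=2/\mu$ made in the simulations of Ref.~\cite{source} also lies outside the limit with fixed couplings. Whether Eq.~(\ref{phys}) persists in those cases remains open.

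\begin{thebibliography}{99}
\bibitem{bewley} G. P. Bewley, D. P. Lathrop, and K. R. Sreenivasan, Nature \textbf{441}, 588 (2006).
\bibitem{gomez} L. F. Gomez \emph{et al.}, Science \textbf{345}, 906 (2014).
\bibitem{anderson} B. P. Anderson, P. C. Haljan, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. \textbf{85}, 2857 (2000).
\bibitem{source} I. A. Pshenichnyuk, \emph{Pair interactions of heavy vortices in quantum fluids}, arXiv:1705.10072.
\bibitem{richaud20} A. Richaud, V. Penna, R. Mayol, and M. Guilleumas, Phys. Rev. A \textbf{101}, 013630 (2020).
\bibitem{griffin} A. Griffin, V. Shukla, M.-E. Brachet, and S. Nazarenko, Phys. Rev. A \textbf{101}, 053601 (2020).
\bibitem{richaud21} A. Richaud, V. Penna, and A. L. Fetter, Phys. Rev. A \textbf{103}, 023311 (2021).
\bibitem{bellettini} A. Bellettini, A. Richaud, and V. Penna, \emph{Rotational states of an asymmetric vortex pair with mass imbalance in binary condensates}, arXiv:2312.13187.
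\bibitem{kanjo} A. Kanjo and H. Takeuchi, \emph{Universal description of massive point vortices and verification methods of vortex inertia in superfluids}, arXiv:2409.12808.
\bibitem{richaud23} A. Richaud, G. Lamporesi, M. Capone, and A. Recati, \emph{Mass-driven vortex collisions in flat superfluids}, arXiv:2209.00493.
\bibitem{giuriato} U. Giuriato, G. Krstulovic, and S. Nazarenko, \emph{How trapped particles interact with and sample superfluid vortex excitations}, arXiv:1907.01111.
\bibitem{ruban} V. P. Ruban, JETP Lett. \textbf{113}, 532 (2021).
\bibitem{rubanring} V. P. Ruban, W. Wang, C. Ticknor, and P. G. Kevrekidis, \emph{Instabilities of vortex-ring-bright soliton in trapped binary 3D Bose-Einstein condensates}, arXiv:2109.08592.
\bibitem{contreras} A. Contreras and R. L. Jerrard, \emph{Nearly parallel vortex filaments in the 3D Ginzburg-Landau equations}, arXiv:1606.00732.
\bibitem{jerrardsmets} R. L. Jerrard and D. Smets, \emph{Dynamics of nearly parallel vortex filaments for the Gross-Pitaevskii equation}, arXiv:2006.03827.
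\bibitem{kmd} R. Klein, A. J. Majda, and K. Damodaran, J. Fluid Mech. \textbf{288}, 201 (1995).
\bibitem{delpino} M. del Pino, R. Juneman, M. Musso, and J. Wei, \emph{On the vortex filament conjecture for the Gross-Pitaevskii equation}, arXiv:2609.13078.
\bibitem{colliander} J. E. Colliander and R. L. Jerrard, J. Anal. Math. \textbf{77}, 129 (1999).
\bibitem{linxin} F.-H. Lin and J. X. Xin, Commun. Math. Phys. \textbf{200}, 249 (1999).
\bibitem{sandier} E. Sandier and S. Serfaty, J. Funct. Anal. \textbf{211}, 219 (2004).
\bibitem{bourgain} J. Bourgain and C. Demeter, Ann. of Math. \textbf{182}, 351 (2015).
\bibitem{bbh} F. Bethuel, H. Brezis, and F. H\'elein, \emph{Ginzburg-Landau Vortices} (Birkh\"auser, Boston, 1994).
\bibitem{banica} V. Banica and E. Miot, \emph{Global existence and collisions for symmetric configurations of nearly parallel vortex filaments}, arXiv:1107.1955.
\bibitem{crow} S. C. Crow, AIAA J. \textbf{8}, 2172 (1970).
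\bibitem{jerrardsoner} R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differential Equations \textbf{14}, 151 (2002).
\bibitem{alicandro} R. Alicandro and M. Ponsiglione, J. Funct. Anal. \textbf{266}, 4890 (2014).
\end{thebibliography}

\end{document}
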